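\documentclass{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Locally free actions of the affine group\\ on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\RR{\mathbb{R}}
\def\GA{{\mbox{\rm{GA}}}}
\def\wSL{{\widetilde{\rm PSL}(2,\RR)}}
\def\del{\partial}
\def\ra{{\rightarrow}}
\def\Int{{\rm Int}\,}
\def\supp{{\rm supp}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Mthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\begin{document}
\maketitle

\noindent
{\bf Abstract:}
We determine the spheres on which the real affine group acts smoothly
 and locally freely.
They are $S^7,S^{11},S^{15},\dots$,
 and the action can be chosen to preserve a volume.
We also show that, for any compact connected orientable manifold $Z$,
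 the boundary of $Z \times D^{34}$ admits such an action
 as soon as it has two everywhere independent vector fields.
\medskip

\section{Introduction}
\label{sec:introduction}

Write $\GA$ for the group of maps $x \mapsto ax+b$ of the real line with $a>0$.
The work of Ghys \cite{Gh} and Asaoka \cite{As}
 describes all of its locally free actions on closed orientable
 three-dimensional manifolds.
In that dimension an action nearly determines the manifold,
 which must be aspherical
 with a fundamental group of exponential growth.
One may ask whether such restrictions come from the group $\GA$
 or from the low dimension.
The test case is the sphere.
In this paper we settle that case in every dimension,
 and we find that $\GA$ {\it does} act locally freely on $S^7$.

All manifolds, maps, and actions below are of class $C^\infty$.
The group $\GA$ is simply connected,
 so a right action on a closed manifold is the same thing
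 as a pair $\rho=(X,S)$ of vector fields with
\begin{equation*}
 [X,S]=S.
\end{equation*}
The action is {\it locally free} when $X$ and $S$
 are linearly independent at every point.
Thus the existence of two everywhere independent vector fields
 is a necessary condition for the existence of a locally free action.

The classical examples are quotients of Lie groups.
If $\Gamma$ is a cocompact lattice of a Lie group $H$ containing $\GA$,
 then right translations give a locally free action on $\Gamma \backslash H$,
 which preserves the Haar volume.
In dimension three, $H$ is either $\wSL$ or the solvable group ${\it Solv}$,
 and these actions are called {\it homogeneous}.
The following two results summarize the situation in that dimension.

\begin{thm}
[\cite{Gh}]
A locally free action of $\GA$ on a closed connected oriented
 three-dimensional manifold is conjugate to a homogeneous action
 if it preserves a volume.
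\end{thm}

\begin{thm}
[{\cite[Theorem 1.5 and Main Theorem]{As}}]
\label{thm:Asaoka}
A closed connected oriented three-dimensional manifold
 with a locally free action of $\GA$
 is a quotient of $\wSL$ or of ${\it Solv}$ by a cocompact lattice.
A quotient of $\wSL$ with positive first Betti number
 carries actions which are not conjugate to homogeneous ones.
\end{thm}

Later work has found rigidity for larger groups,
 near homogeneous actions \cite{As2}
 and in codimension one \cite{Ar}.
It leaves aside the question of where $\GA$ itself can act.
For the other simply connected two-dimensional group $\RR^2$,
 this is Milnor's question on the rank of a manifold,
 whose first case, $S^3$, was treated by Lima \cite{Li}.

\begin{prob}
\label{prob:main}
Which closed manifolds admit a locally free action of $\GA$?
In particular, which spheres do?
\end{prob}

We know of no earlier example of such an action on a sphere.
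Our result answers the second question completely,
 and the first one for a large class of manifolds.
We write $D^k$ for the closed unit disc of $\RR^k$,
 and we round the corners of all products.

\begin{Mthm}
\mbox{}
\begin{enumerate}
\item The sphere $S^n$ admits a locally free action of $\GA$
 if and only if $n \equiv 3 \pmod 4$ and $n \geq 7$.
In these dimensions, there is such an action which preserves a volume form.
\item Let $Z$ be a compact connected orientable manifold,
 with or without boundary.
Put $M=\del(Z \times D^{34})$ and $n=\dim M$.
Then the following conditions are equivalent:
\begin{enumerate}
\item $M$ admits a locally free action of $\GA$.
\item $M$ has two everywhere independent vector fields.
\item $n \equiv 3 \pmod 4$,
 or $n \equiv 1 \pmod 4$ and $\chi(Z)$ is even,
 or $n$ is even and $\chi(Z)=0$.
\end{enumerate}
\end{enumerate}
\end{Mthm}

So $S^3$ is the only sphere on which the relation $[X,S]=S$
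 is a further obstruction beyond the existence of the two fields.
Declaring $X$ and $S$ to be orthonormal,
 we also obtain a foliation of each $S^{4m-1}$, $m \geq 2$,
 by surfaces with a smooth leafwise metric of curvature $-1$.

The second part applies to the boundary of a regular neighborhood
 of any finite $k$-dimensional complex in $\RR^{2k+1} \subset \RR^{n+1}$,
 provided that $n \geq 2k+34$.
Taking $n \equiv 3 \pmod 4$, we see that a locally free action
 puts no restriction on the fundamental group,
 or on the homotopy type in any fixed range of degrees.
Moreover, every action in Theorem \ref{thm:Asaoka},
 homogeneous or not, occurs inside an action on $S^{11}$
 (Corollary \ref{cor:embedding}).

We do not solve Problem \ref{prob:main} for all closed manifolds.
Our method says nothing about tori or exotic spheres.
It also uses cut-off functions in an essential way,
 so the real-analytic case is left open.

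The proofs borrow several known ideas.
We assemble actions from commuting local pieces,
 as is done with tori in the theory of F-structures \cite{CG}.
That a product of contractible manifolds can be a disc
 goes back to Mazur \cite{Ma}.
The self-embedding in Subsection \ref{sec:self-similar}
 is modeled on Hirsch's foliation \cite{Hi1},
 and the averaging in Subsection \ref{sec:functions}
 is a standard device related to Sullivan's theory \cite{Su}.
\medskip

In Section \ref{sec:spheres}, we construct the actions on spheres.
They are built from the homogeneous action on a homology sphere
 which bounds a contractible manifold.
In Section \ref{sec:boundaries}, we construct a self-similar action on $\RR^8$
 and combine it with the actions on spheres
 to prove the second part of the main theorem.
The obstruction in dimension $4q+1$ is recalled in Appendix.

\section{Actions on spheres}
\label{sec:spheres}

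In this section, we prove the first part of the main theorem.
The main observation is that an action of $\GA$ can be switched off
 along an invariant function,
 by stopping $S$ first and $X$ afterwards.
Hence an action on the boundary of a manifold $W$ extends to $W$.
The extension is trivial in most of $W$,
 but its $m$-th power is locally free on the boundary of $W^m$.

Subsection \ref{sec:damping} describes the switching.
The actions are constructed in Subsection \ref{sec:contractible}.

\subsection{Damping of actions}
\label{sec:damping}
From now on, an {\it action} on a manifold, closed or not,
 means a pair $\rho=(X,S)$ of vector fields with $[X,S]=S$.
We do not require completeness,
 since the final actions live on closed manifolds.
A function is {\it $\rho$-invariant} if it is annihilated by $X$ and $S$.
Two actions {\it commute} if each field of the first
 commutes with each field of the second.
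The sum of commuting actions, taken componentwise, is an action.

Fix functions $\alpha,\beta:[0,1] \ra [0,1]$
 which vanish near $0$, are equal to $1$ on $[1/2,1]$,
 and satisfy $\alpha=1$ on $\supp \beta$.
For a $\rho$-invariant function $\sigma$ with values in $[0,1]$, put
\begin{equation*}
 \rho[\sigma]=(\alpha(\sigma) X,\; \beta(\sigma) S).
\end{equation*}
If $\rho$ is defined only on an open set containing $\supp \sigma$,
 we extend $\rho[\sigma]$ by zero.

\begin{lemma}
\label{lemma:damping}
The pair $\rho[\sigma]$ is an action.
It coincides with $\rho$ where $\sigma \geq 1/2$,
 and it preserves any volume form preserved by $\rho$.
If $\rho$ and $\rho'$ commute,
 and $\sigma$ and $\sigma'$ are invariant under both,
 then $\rho[\sigma]$ and $\rho'[\sigma']$ commute.
\end{lemma}
\begin{proof}
Invariant functions behave as constants in brackets and divergences.
In particular,
 $[\alpha(\sigma)X,\beta(\sigma)S]=\alpha(\sigma)\beta(\sigma)S=\beta(\sigma)S$.
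The other assertions follow in the same way.
\end{proof}

\begin{lemma}
\label{lemma:switch}
Let $\rho_1$ and $\rho_2$ be locally free actions on $V_1$ and $V_2$,
 and let $\sigma:B \ra [0,1]$ be a function on a third manifold.
Then $\rho_1[1-\sigma]+\rho_2[\sigma]$ is a locally free action
 on $V_1 \times V_2 \times B$.
\end{lemma}
\begin{proof}
It is an action by Lemma \ref{lemma:damping}.
At each point, one of $1-\sigma$ and $\sigma$ is at least $1/2$.
The components of the two fields in the corresponding factor
 are then independent.
\end{proof}

\subsection{Products of contractible manifolds}
\label{sec:contractible}
For a compact manifold $Z$, let $Z^\circ$ be the open manifold obtained
 by attaching $\del Z \times [0,\infty)$ along the boundary.
Fix a function $c_Z:Z^\circ \ra [0,\infty)$ which vanishes on $Z$.
Outside $Z$, we require that it depend only on the collar coordinate,
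 have positive derivative, and tend to infinity.
The product $Z_1 \times \cdots \times Z_m$ with rounded corners is the domain
\begin{equation*}
 \{c_{Z_1}+\cdots+c_{Z_m} \leq 1\}
 \subset Z_1^\circ \times \cdots \times Z_m^\circ.
\end{equation*}

Let $\Sigma$ be the Brieskorn homology sphere
\begin{equation*}
 \Sigma=\{(z_1,z_2,z_3) \in S^5 \subset \mathbb{C}^3 \mid
 z_1^2+z_2^3+z_3^{13}=0\}.
\end{equation*}
We need two known facts about it.

\begin{thm}
[Milnor \cite{Mi2}]
The manifold $\Sigma$ is diffeomorphic to $\Gamma \backslash \wSL$
 for a cocompact lattice $\Gamma$.
\end{thm}

\begin{thm}
[Akbulut and Kirby \cite{AK}]
The manifold $\Sigma$ bounds a compact contractible smooth
 four-dimensional manifold $W$.
\end{thm}

By the first fact, $\Sigma$ carries a locally free action $\rho_\Sigma$
 which preserves a volume form $\omega_\Sigma$.

\begin{lemma}
\label{lemma:disc}
For $m \geq 2$, the boundary of $W^m$ is diffeomorphic to $S^{4m-1}$.
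\end{lemma}
\begin{proof}
Put $W'=W^{m-1}$.
Both $W$ and $W'$ are contractible and have connected boundary.
The boundary of $W \times W'$ is the union of
 $\del W \times W'$ and $W \times \del W'$
 along $\del W \times \del W'$.
By van Kampen's theorem, its fundamental group is the pushout of the projections
\begin{equation*}
 \pi_1(\del W) \longleftarrow \pi_1(\del W) \times \pi_1(\del W')
 \longrightarrow \pi_1(\del W').
\end{equation*}
Each factor of the middle group is killed by one of the projections,
 so the pushout is trivial.
A compact contractible manifold of dimension at least six
 with simply connected boundary is diffeomorphic to a disc,
 by Smale's h-cobordism theorem \cite[Section 9]{Mi1}.
This applies to $W^m$.
\end{proof}

\begin{thm}
\label{thm:sphere}
For $m \geq 2$, the sphere $S^{4m-1}$ admits a locally free action
 which preserves a volume form.
\end{thm}
\begin{proof}
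Extend the collar of $W^\circ$ inwards to $\Sigma \times (-2,\infty)$,
 with coordinate $s$.
Let $\sigma$ be a function of $s$ with values in $[0,1]$,
 equal to $0$ for $s \leq -1$ and to $1$ for $s \geq 0$.
Then $\rho_W=\rho_\Sigma[\sigma]$ is an action on $W^\circ$.
It preserves $c_W$, and it is locally free where $c_W>0$.
It also preserves any volume form on $W^\circ$
 which is equal to $\omega_\Sigma \wedge ds$ on $\{s \geq -1\}$.

Let $\rho$ be the diagonal action on $(W^\circ)^m$,
 that is, the sum of the $m$ copies of $\rho_W$.
It preserves the product volume $\Omega$ and the function
\begin{equation*}
 F(w_1,\dots,w_m)=c_W(w_1)+\cdots+c_W(w_m).
\end{equation*}
So it restricts to the regular level set $\{F=1\}=\del(W^m)$,
 and it preserves the volume form $\Omega/dF$ there.
At each point of this level set we have $c_W(w_i)>0$ for some $i$.
The $i$-th components of the two fields are independent at that point,
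 and hence the action is locally free.
By Lemma \ref{lemma:disc}, the level set is $S^{4m-1}$.
\end{proof}

\begin{proof}
[Proof of the first part of the main theorem]
Existence is Theorem \ref{thm:sphere}.
A sphere of even dimension has no non-singular vector field.
A sphere of dimension $4q+1$ does not have two everywhere independent ones,
 by Proposition \ref{prop:parity} applied to a disc.
Finally, $S^3$ is excluded by Theorem \ref{thm:Asaoka}.
\end{proof}

\begin{cor}
\label{cor:embedding}
Let $\rho_V$ be a locally free action on a closed orientable
 three-dimensional manifold $V$, and let $m \geq 3$.
Then $\rho_V$ is conjugate to the restriction of a locally free action
 on $S^{4m-1}$ to an invariant submanifold.
\end{cor}
\begin{proof}
In the proof of Theorem \ref{thm:sphere},
 consider the points of $\{F=1\}$ for which $w_2,\dots,w_m$
 lie outside $\{s \geq -1\}$.
They form an open set $\Sigma \times B$,
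 on which the action is $\rho_\Sigma$ on the first factor.
Since $\dim B=4m-4 \geq 8$ and $V$ is parallelizable,
 $V \times D^{4m-7}$ embeds in $B$.
Let $\sigma'$ be a function on $D^{4m-7}$ with values in $[0,1]$,
 equal to $1$ at the origin and to $0$ near the boundary.
On $\Sigma \times V \times D^{4m-7}$,
 replace the action by $\rho_\Sigma[1-\sigma']+\rho_V[\sigma']$.
The new action is locally free by Lemma \ref{lemma:switch},
 and it restricts to $\rho_V$ on $\{p\} \times V \times \{0\}$
 for any $p \in \Sigma$.
\end{proof}

\section{Actions on boundaries}
\label{sec:boundaries}

In this section, we prove the second part of the main theorem.
We realize the manifold as a hypersurface of $Z^\circ \times \RR^{24}$.
Over most of $Z^\circ$, the action moves only the $\RR^{24}$ coordinates.
It is given there by a one-parameter family of actions on $\RR^8$,
 which we construct in Subsection \ref{sec:self-similar}.
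The parameter has to increase along a non-singular vector field on the base.
Suitable functions are found in Subsection \ref{sec:functions}.
The Euler characteristic of $Z$ is absorbed by regions
 in which we use the actions on spheres.
These pieces are put together in Subsection \ref{sec:construction}.

\subsection{A self-similar action}
\label{sec:self-similar}
For $r>0$, we write $r_*\rho$ for the image of an action on a subset of $\RR^8$
 under the map $x \mapsto rx$.
Put $P=\Sigma \times D^5$, and let $a^0$ be the action $\rho_\Sigma$
 on the first factor of $P$.

\begin{lemma}
\label{lemma:small copy}
There exist an embedding of $P$ in $\RR^8$
 and a smooth family $(a^t)_{t \in [0,1]}$ of locally free actions on $P$,
 starting at $a^0$, with the following properties:
\begin{enumerate}
\item $\frac12 P \subset \Int D^8$ and $D^8 \subset \Int P$.
\item $a^t=a^0$ on a neighborhood of $\del P$ which is independent of $t$.
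\item $a^1=(\frac12)_* a^0$ on $\frac12 P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The submanifold $\Sigma$ of $S^5$ is the regular zero set of a complex function,
 so its normal bundle is trivial.
Hence we can regard $\Sigma \times D^2$ as a subset of $\Int D^5$,
 and $\Sigma \times \Sigma \times D^2$ as a subset of $\Int P$.
Let $\rho_1$ and $\rho_2$ be the actions $\rho_\Sigma$
 on the first and the second factor of this subset.
Take a function $\sigma:D^2 \ra [0,1]$ which vanishes near the boundary
 and is equal to $1$ on an open disc $\delta$.
Define
\begin{equation*}
 a^t=\rho_1[1-t\sigma]+\rho_2[t\sigma]
 \quad \text{on } \Sigma \times \Sigma \times D^2,
\end{equation*}
 and $a^t=a^0$ elsewhere.
These actions are locally free by Lemma \ref{lemma:switch},
 and $a^1=\rho_2$ on $\Sigma \times \Sigma \times \delta$.

Take an open ball $U \subset \Sigma$
 and an embedding $(e_1,e_2):D^5 \ra U \times \delta$.
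The map
\begin{equation*}
 \iota:P \ra \Int P, \qquad \iota(p,z)=(e_1(z),p,e_2(z))
\end{equation*}
 is an embedding which sends $a^0$ to $a^1$.
After a reflection of $D^5$, we may assume that it preserves the orientation.
Its image is a compact subset of $U \times \Int D^5 \cong \RR^8$.
So it lies in the interior of an embedded closed ball $\Delta \subset \Int P$.
We identify $\Delta$ with $D^8$.

Both $\iota|_\Delta$ and $x \mapsto x/2$
 are orientation preserving embeddings of $\Delta$ in $\Int \Delta$.
By the disc theorem \cite[Chapter 8, Theorem 3.1]{Hi2},
 there is an isotopy $(\phi_t)$ with compact support in $\Int \Delta$
 such that $\phi_0$ is the identity and $\phi_1(\iota(x))=x/2$ on $\Delta$.
Replace $a^t$ by $(\phi_t)_*a^t$ and $\iota$ by $\phi_1 \circ \iota$.
Now embed $P$ in $\RR^8$ by the map $2\iota$.
This map is the identity on $\Delta$.
It turns $\iota$ into $x \mapsto x/2$ on all of $P$,
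 because $2\iota(\iota(p))=\iota(p)$ for any $p \in P$.
The three properties follow.
\end{proof}

\begin{prop}
\label{prop:family}
There exist a smooth family $(\rho^t)_{t \in \RR}$
 of locally free actions on $\RR^8$
 and a bounded function $\mu$ on $\RR^8 \setminus \{0\}$
 such that, for each $t$, the function
\begin{equation*}
 f_t(y)=\log_2|y|+\mu(2^{-t}y)
\end{equation*}
 is $\rho^t$-invariant on the open set $\{f_t>2\}$.
\end{prop}
\begin{proof}
We use Lemma \ref{lemma:small copy},
 reparametrized so that $a^t$ is constant near $t=0$ and near $t=1$.
The shells $2^k A$, where $k \in \mathbb{Z}$ and
 $A=P \setminus \Int \frac12 P$,
 cover $\RR^8 \setminus \{0\}$ and have disjoint interiors.
Let $b$ be the action which is equal to $(2^k)_*a^1$ on $2^k A$.
Near $\del(\frac12 P)$ and inside $\frac12 P$, we have
 $(\frac12)_*a^1=(\frac12)_*a^0=a^1$.
Hence $b$ is a smooth locally free action on $\RR^8 \setminus \{0\}$,
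 and $(\frac12)_*b=b$.

For $t \in [0,1]$, let $b^t$ be the action on $\RR^8$
 which is equal to $a^t$ on $P$ and to $b$ outside $P$.
It is smooth by the second property in the lemma.
The third property gives $b^1=(\frac12)_*b^0$.
So the rule $b^{t+1}=(\frac12)_*b^t$ extends $(b^t)$
 to a smooth family indexed by $\RR$.
For $t \in [k,k+1]$, we have $b^t=b$ outside $2^{-k}P$.

Take a collar of $\del P=\Sigma \times S^4$ in $P$
 which is disjoint from $D^8$ and on which $a^1=a^0$.
Define $\lambda:A \ra [0,1]$ to be a function of the radius of $D^5$
 in this collar, equal to $1$ near $\del P$ and to $0$ outside the collar.
Extend it to $\RR^8 \setminus \{0\}$ by $\lambda(2x)=\lambda(x)+1$.
The result is smooth and $b$-invariant.
If $t \in [k,k+1]$, then $\lambda+t \leq 2$ on $2^{-k}P \setminus \{0\}$.
Therefore $\lambda$ is $b^t$-invariant on $\{\lambda+t>2\}$.

Put $\mu(x)=\lambda(x)-\log_2|x|$ and $\rho^t=(2^t)_*b^t$.
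The function $\mu$ is bounded, since $\mu(2x)=\mu(x)$.
Finally $f_t(y)=\lambda(2^{-t}y)+t$, which proves the assertion.
\end{proof}

\subsection{Functions increasing along a flow}
\label{sec:functions}

\begin{lemma}
\label{lemma:two functions}
Let $v$ be a complete vector field on a manifold $N$,
 and let $K$ be a compact set which is invariant under the forward flow
 and contains no zero of $v$.
Then there exist functions $\tau_1$ and $\tau_2$ on $N$ such that
 $\max(v\tau_1,v\tau_2)>0$ on $K$.
\end{lemma}
\begin{proof}
Put $p=\dim N$.
Over the set $\{v \neq 0\}$,
 the equations $v\tau=v^2\tau=\cdots=v^{p+1}\tau=0$
 define a submanifold of codimension $p+1$ in the space of $(p+1)$-jets.
By Thom's transversality theorem, the jet of a generic function $\tau_2$
 avoids it.
In particular, $\tau_2$ is not constant on any orbit in $K$.

Let $\psi^s$ be the flow, and put $U=\{v\tau_2>0\}$.
The forward orbit of any point of $K$ meets $U$.
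Otherwise $\tau_2$ would be non-increasing on that orbit,
 and hence constant on its $\omega$-limit set.
By compactness, there are $T>0$ and a function $\varphi \geq 0$
 with compact support in $U$ such that
 $\int_0^T \varphi \circ \psi^s\,ds>0$ on $K$.
Put
\begin{equation*}
 \tau_1=\int_0^T \left(1-\frac{s}{T}\right) \varphi \circ \psi^s\,ds.
\end{equation*}
Integration by parts gives
 $v\tau_1=-\varphi+T^{-1}\int_0^T \varphi \circ \psi^s\,ds$.
This is positive on $K \setminus U$.
\end{proof}

\subsection{Construction of the action}
\label{sec:construction}

\begin{thm}
\label{thm:boundary}
Let $Z$ be a compact manifold whose boundary has a non-singular vector field.
Let $Z' \subset \Int Z$ be a compact submanifold of codimension zero,
 possibly empty, such that
\begin{enumerate}
\item $Z \setminus Z'$ is connected and $\chi(Z')=\chi(Z)$, and
\item $\del Z'$ admits a locally free action $\rho'$.
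\end{enumerate}
Then $\del(Z \times D^{24})$ admits a locally free action.
\end{thm}

We first fix the data used in the proof.
Write $c=c_Z$.
Take a collar $C=\del Z' \times [0,7]$ in $\Int Z$,
 with coordinate $s$, which meets $Z'$ in $\{s=0\}$.
Put $Z'_a=Z' \cup \{s \leq a\}$.

There is a vector field $v$ on $Z^\circ$ which is non-singular outside $Z'$,
 is equal to $\del/\del s$ on $C$, and satisfies $vc=0$.
Indeed, on $\del Z \times [0,\infty)$ we take a non-singular field of $\del Z$,
 constant in the second variable.
We extend it to $Z$ with isolated zeros, so that it is $\del/\del s$ on $C$.
By the Poincar\'e--Hopf theorem, the sum of the indices is $\chi(Z)$ over $Z$
 and $\chi(Z')$ over $Z'$.
So the zeros in the connected set $\Int Z \setminus Z'_7$
 have total index zero, and they can be cancelled.

The field $v$ is complete, since it preserves the proper function $c$.
The compact set $K=\{c \leq 1\} \setminus \Int Z'_6$
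 is invariant under the forward flow.
Let $\tau_1$ and $\tau_2$ be given by Lemma \ref{lemma:two functions},
 and let $\tau_3$ be a function on $Z^\circ$ equal to $s$ on $C$.
Choose functions $\theta_1,\theta_2,\theta_3,\sigma_1,\dots,\sigma_5$
 on $Z^\circ$, with compact support and with values in $[0,1]$, as follows:
\begin{itemize}
\item For $i=1,2$, we have
 $\supp \theta_i \subset \{v\tau_i>0\} \setminus Z'_5$
 and $\theta_i=1$ on $\supp \sigma_i$.
Moreover, $\max(\sigma_1,\sigma_2)=1$ on $K$.
\item $\supp \theta_3 \subset \{2<s<7\}$,
 $\theta_3=1$ on $\supp \sigma_3$,
 and $\sigma_3=1$ on $\{4 \leq s \leq 6\}$.
\item $\supp \sigma_4 \subset \{0<s<5\}$
 and $\sigma_4=1$ on $\{1 \leq s \leq 4\}$.
\item $\supp \sigma_5 \subset \Int Z'_2$ and $\sigma_5=1$ on $Z'_1$.
\item On $C$, the functions $\theta_3,\sigma_3,\sigma_4,\sigma_5$
 depend only on $s$.
\end{itemize}
If $Z'$ is empty, the last four functions are zero.
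In all cases,
\begin{equation}
\label{eqn:cover}
 \max(\sigma_1,\dots,\sigma_5)=1 \quad \text{on } \{c \leq 1\}.
\end{equation}

Let $h$ be a function on $\RR$ which vanishes on $(-\infty,2]$,
 has positive derivative on $(2,\infty)$, and tends to infinity.
Write the points of $Z^\circ \times \RR^{24}$ as $(z,y_1,y_2,y_3)$
 with $y_i \in \RR^8$.
For $\epsilon>0$ and $u \in [0,1]$, put
\begin{align*}
 G_i^u & = \log_2|y_i|
 +u\,\theta_i(z)\,\mu\bigl(2^{-\tau_i(z)/\epsilon}y_i\bigr),\\
 F^u & = c(z)+h(G_1^u)+h(G_2^u)+h(G_3^u).
\end{align*}
Since $\mu$ is bounded, $h(G_i^u)$ extends by zero across $\{y_i=0\}$,
 and $F^u$ is smooth and proper.

\begin{lemma}
\label{lemma:level}
If $\epsilon$ is small, then $1$ is a regular value of $F^1$,
 and the level set $\{F^1=1\}$ is diffeomorphic to $\del(Z \times D^{24})$.
\end{lemma}
\begin{proof}
Let $\kappa_i$ be a positive function on $Z^\circ$
 which is equal to $v\tau_i$ near $\supp \theta_i$.
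Let $E_i$ be the Euler vector field in the variable $y_i$, and put
\begin{equation*}
 \xi=\epsilon v+(\log 2)\sum_{i=1}^3 \kappa_i E_i.
\end{equation*}
Near $\supp \theta_i$, the vector $2^{-\tau_i/\epsilon}y_i$
 is constant along $\xi$.
Hence
\begin{equation*}
 \xi G_i^u=\kappa_i+\epsilon u \cdot (v\theta_i) \cdot
 \mu\bigl(2^{-\tau_i/\epsilon}y_i\bigr).
\end{equation*}
If $\epsilon$ is small, this is positive over $\{c \leq 1\}$
 for all $i$ and $u$.

Consider a point where $F^u=1$.
If $h(G_i^u)>0$ for some $i$, then $\xi F^u>0$, because $vc=0$.
Otherwise $c=1$ and $dF^u=dc \neq 0$.
So $1$ is a regular value of every $F^u$.
By properness, all the level sets $\{F^u=1\}$ are diffeomorphic.

We have $F^0=c(z)+g(y)$, where $g(y)=\sum_i h(\log_2|y_i|)$.
Both $g$ and $c_{D^{24}}$ are proper non-negative functions on $\RR^{24}$,
 and they have positive radial derivative wherever they are positive.
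So the same argument applies to the functions $c+(1-u)g+u\,c_{D^{24}}$.
For $u=1$, the level set is $\del(Z \times D^{24})$.
\end{proof}

\begin{proof}
[Proof of Theorem \ref{thm:boundary}]
Fix $\epsilon$ as in Lemma \ref{lemma:level} and put $M=\{F^1=1\}$.
We define five actions on $M$.

For $i=1,2,3$, let $\rho_i$ be the action on $Z^\circ \times \RR^{24}$
 which moves only $y_i$, and is equal to $\rho^{\tau_i(z)/\epsilon}$
 over the point $z$.
On $\supp \sigma_i$ we have $\theta_i=1$,
 and so $G_i^1=f_{\tau_i(z)/\epsilon}(y_i)$.
By Proposition \ref{prop:family} and the choice of $h$,
 the action $\rho_i[\sigma_i]$ preserves $F^1$.
Hence it restricts to $M$.

Let $\rho_4$ be the action $\rho'$ on the factor $\del Z'$
 of $C \times \RR^{24}$.
On $\{0<s<5\}$, the functions $c,\theta_1,\theta_2,\sigma_1,\sigma_2$ vanish,
 and $\tau_3,\theta_3,\sigma_3,\sigma_4,\sigma_5$ depend only on $s$.
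So $\rho_4[\sigma_4]$ preserves $F^1$ and restricts to $M$.

Over $\Int Z'_2$, the function $c$ and all the $\theta_i$ vanish.
There $M$ is the product of $\Int Z'_2$ with the hypersurface $\{g=1\}$.
This hypersurface meets each ray from the origin once and transversely,
 so it is diffeomorphic to $S^{23}$.
Let $\rho_5$ be a locally free action on this factor,
 given by Theorem \ref{thm:sphere}.

The five actions $\rho_i[\sigma_i]$ commute.
The first three fix $z$ and move different variables.
The fifth has support disjoint from those of the first three.
The fourth has support disjoint from those of the first two.
On its support, the third and the fifth move only $y$,
 and they depend on $z$ only through $s$,
 whereas the fourth moves only the $\del Z'$ coordinate
 and depends on no other coordinate but $s$.
Therefore
\begin{equation*}
 \rho=\rho_1[\sigma_1]+\cdots+\rho_5[\sigma_5]
\end{equation*}
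 is an action on $M$.

At any point of $M$, some $\sigma_i$ is equal to $1$ by (\ref{eqn:cover}).
At that point, the variable moved by $\rho_i$ is moved by no other summand.
The components of the two fields of $\rho$ in this variable
 are those of $\rho_i$, and they are independent.
Hence $\rho$ is locally free.
\end{proof}

\begin{proof}
[Proof of the second part of the main theorem]
Clearly (a) implies (b).
Assume (b).
If $n$ is even, then $0=\chi(M)=2\chi(Z)$.
If $n \equiv 1 \pmod 4$, then $\chi(Z)$ is even
 by Proposition \ref{prop:parity}.
So (c) holds.

Assume (c).
Put $\hat{Z}=Z \times D^{10}$ and $p=\dim \hat{Z}$.
Then $M=\del(\hat{Z} \times D^{24})$, $n=p+23$, and $p \geq 10$.
Moreover, $\chi(\hat{Z})=\chi(Z)$ and $\del \hat{Z}$ is connected.
We check the hypotheses of Theorem \ref{thm:boundary} for $\hat{Z}$.

If $n$ is even, then $p$ is odd and $\chi(\del \hat{Z})=2\chi(Z)=0$.
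So $\del \hat{Z}$ has a non-singular vector field,
 and we take $Z'$ to be empty.

Suppose that $n$ is odd.
Then $\del \hat{Z}$ has odd dimension,
 and it has a non-singular vector field.
For $k \geq 0$, let $Y_k$ be the connected sum of $S^{p-8}$
 with $k$ copies of $S^1 \times S^{p-9}$.
It is the boundary of a handlebody in $\RR^{p-7}$,
 and $\chi(Y_k)=2-2k$.
So $Y_k \times D^8$ embeds in any open ball of $\hat{Z}$.
Its boundary $Y_k \times S^7$ has a locally free action
 by Theorem \ref{thm:sphere}.
Any even integer is the Euler characteristic
 of a disjoint union of such pieces.
This gives $Z'$ when $\chi(Z)$ is even.

If $\chi(Z)$ is odd, then $n \equiv 3 \pmod 4$,
 so $p$ is a multiple of $4$ and $p \geq 12$.
We add one more piece, a ball $D^p$.
Its boundary has a locally free action by Theorem \ref{thm:sphere},
 and it changes the parity of the Euler characteristic.
In both cases, $Z'$ is a tubular neighborhood of submanifolds
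 of codimension at least eight, so its complement is connected.
\end{proof}

\appendix

\section{The obstruction in dimension $4q+1$}
In this appendix, we derive the parity condition used above
 from a theorem of Atiyah.
The argument is standard.
We write $b_i$ for the Betti numbers over $\RR$.

\begin{thm}
[\cite{At}]
\label{thm:Atiyah}
If a closed oriented manifold $M$ of dimension $4q+1$
 has two everywhere independent vector fields,
 then $\sum_i b_{2i}(M)$ is even.
\end{thm}

\begin{prop}
\label{prop:parity}
Let $N$ be a compact oriented manifold of dimension $4q+2$.
If $\del N$ has two everywhere independent vector fields,
 then $\chi(N)$ is even.
\end{prop}
\begin{proof}
Put $M=\del N$, and let $I$ be the image of $H^{2q+1}(N,M)$ in $H^{2q+1}(N)$.
The cup product is a non-degenerate skew-symmetric form on $I$,
 so $\dim I$ is even.
In the exact sequence
\begin{equation*}
 0 \ra H^0(N,M) \ra H^0(N) \ra \cdots \ra H^{2q}(M)
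 \ra H^{2q+1}(N,M) \ra I \ra 0,
\end{equation*}
 the sum of the dimensions is even.
Since $b_i(N,M)=b_{4q+2-i}(N)$,
 the terms involving $N$ contribute $\sum_i b_i(N)$,
 which has the parity of $\chi(N)$.
The terms involving only $M$ contribute $\sum_{i \leq 2q} b_i(M)$.
By Poincar\'e duality, this is equal to $\sum_i b_{2i}(M)$,
 which is even by Theorem \ref{thm:Atiyah}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
S.~Akbulut and R.~Kirby,
 Mazur manifolds.
 {\it Michigan Math. J.} {\bf 26} (1979), 259--284.

\bibitem{Ar}
C.~Arosemena Serrato,
 Classification of codimension one actions of higher rank simple Lie groups.
 arXiv:2611.36972.

\bibitem{As}
M.~Asaoka,
 Non-homogeneous locally free actions of the affine group.
 {\it Ann. of Math.} {\bf 175} (2012), 1--21.

\bibitem{As2}
M.~Asaoka,
 Local rigidity of homogeneous actions of parabolic subgroups
 of rank-one Lie groups.
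 arXiv:1101.3613.

\bibitem{At}
M.~F.~Atiyah,
 {\it Vector fields on manifolds.}
 Arbeitsgemeinschaft f\"ur Forschung des Landes Nordrhein-Westfalen,
 Heft 200, Westdeutscher Verlag, 1970.

\bibitem{CG}
J.~Cheeger and M.~Gromov,
 Collapsing Riemannian manifolds while keeping their curvature bounded. I.
 {\it J. Differential Geom.} {\bf 23} (1986), 309--346.

\bibitem{Gh}
\'E.~Ghys,
 Actions localement libres du groupe affine.
 {\it Invent. Math.} {\bf 82} (1985), 479--526.

\bibitem{Hi1}
M.~W.~Hirsch,
 A stable analytic foliation with only exceptional minimal sets.
 In {\it Dynamical systems---Warwick 1974},
 Lecture Notes in Math. 468, Springer, 1975, 9--10.

\bibitem{Hi2}
M.~W.~Hirsch,
 {\it Differential topology.}
 Graduate Texts in Math. 33, Springer, 1976.

\bibitem{Li}
E.~L.~Lima,
 Commuting vector fields on $S^3$.
 {\it Ann. of Math.} {\bf 81} (1965), 70--81.

\bibitem{Ma}
B.~Mazur,
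 A note on some contractible $4$-manifolds.
 {\it Ann. of Math.} {\bf 73} (1961), 221--228.

\bibitem{Mi1}
J.~Milnor,
 {\it Lectures on the h-cobordism theorem.}
 Princeton University Press, 1965.

\bibitem{Mi2}
J.~Milnor,
 On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$.
 In {\it Knots, groups, and $3$-manifolds},
 Ann. of Math. Studies 84, Princeton University Press, 1975, 175--225.

\bibitem{Su}
D.~Sullivan,
 Cycles for the dynamical study of foliated manifolds and complex manifolds.
 {\it Invent. Math.} {\bf 36} (1976), 225--255.

\end{thebibliography}

\end{document}
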